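\documentclass{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\UBE}{\textsc{2UBE}}
\newcommand{\BL}{\textsc{Block Layout}}
\newcommand{\pe}{\mathrm{Pe}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\lr}{\mathtt{r}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{.95\textwidth}{%
#1\\[2pt]\emph{Instance:} #2\\\emph{Question:} #3}}\end{center}}

\title{Tight Algorithms for Two-Page Book Embedding\\ of Directed Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
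An upward book embedding of a directed acyclic graph (DAG) places the vertices
on a line in topological order and draws the edges without crossings in
half-planes called pages. Deciding whether two pages suffice is NP-complete, and
the known subexponential and treewidth-based algorithms require a single source
and a single sink. We solve the problem on arbitrary $n$-vertex DAGs in time
$2^{\bigoh(\sqrt n)}$, and in time $n^{\bigoh(\tw)}$, where $\tw$ is the
treewidth. Both bounds are optimal under the Exponential Time Hypothesis. In
particular, the problem is polynomial on outerplanar DAGs and on every class of
bounded treewidth. We also show that it is W[1]-hard when parameterized by
treewidth, but fixed-parameter tractable when parameterized by treedepth, or by
treewidth plus the number of sources.
\end{abstract}

\section{Introduction}

A $k$-page \emph{upward book embedding} of a DAG consists of a topological order
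of its vertices along a line, the \emph{spine}, and an assignment of its edges
to $k$ \emph{pages} such that no two edges of one page cross. The least such $k$
is the \emph{page number}, or stack number, of the DAG. It was studied for
posets by Nowakowski and Parker~\cite{NP} and for general DAGs by Heath,
Pemmaraju and Trenk~\cite{HPT}.

Heath and Pemmaraju~\cite{HP} recognized the DAGs of page number one in linear
time. They conjectured that the two-page problem is NP-complete, and proposed to
identify classes of DAGs on which recognition is efficient. The conjecture was
proved by Bekos et al.~\cite{Bekos}, after Binucci et al.~\cite{Binucci} had
shown hardness for every $k\ge3$. Most positive results for two pages concern
\emph{$st$-graphs}, i.e., DAGs with one source and one sink. Outerplanar and
triangulated $st$-graphs can be tested in linear time~\cite{MS}. For planar
$st$-graphs there is an algorithm that is single-exponential in the treewidth,
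and hence subexponential in $n$~\cite{Binucci}. For general DAGs, the problem is
fixed-parameter tractable in the vertex cover number~\cite{Bhore}. If the page
of every edge is prescribed, Da Lozzo, Frati and Rutter~\cite{DFR} give a cubic
algorithm for biconnected DAGs of treewidth two.

For undirected graphs, Ganian et al.~\cite{Ganian} solve the two-page problem in
time $2^{\bigoh(\tw)}\cdot n^{\bigoh(1)}$ and in time $2^{\bigoh(\sqrt n)}$. To
our knowledge, no subexponential algorithm was known for general DAGs, and
polynomial-time solvability was open even for outerplanar DAGs.

\subparagraph{Contribution.}
We determine the complexity of the two-page problem, denoted by \UBE, both in
terms of the input size and in terms of treewidth.

\begin{theorem}\label{thm:subexp}
\UBE\ can be solved in time $2^{\bigoh(\sqrt n)}$.
\end{theorem}

\begin{theorem}\label{thm:tw}
\UBE\ can be solved in time $n^{\bigoh(\tw)}$. More precisely, it can be solved
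in time $\min\{\lambda,\sigma+1\}^{\bigoh(\tw)}\cdot n^{\bigoh(1)}$, where
$\sigma$ is the number of sources and $\lambda$ is the number of vertices on a
longest path of the underlying undirected graph.
\end{theorem}

The bound in terms of $\sigma$ extends the fixed-parameter tractability result
of~\cite{Binucci} from $st$-graphs to all DAGs with boundedly many sources. A
graph of treedepth $d$ has $\lambda<2^d$ and $\tw<d$, so we also obtain the
running time $2^{\bigoh(d^2)}\cdot n^{\bigoh(1)}$. The bounds
$2^{\bigoh(\sqrt n)}$ and $n^{\bigoh(\tw)}$ are tight under the Exponential Time
Hypothesis (ETH)~\cite{IPZ}.

\begin{theorem}\label{thm:lower}
\UBE\ is W[1]-hard parameterized by treewidth. Unless ETH fails, it can be
solved neither in time $n^{o(\tw)}$ nor in time $2^{o(\sqrt n)}$.
\end{theorem}

In the undirected case, the spine can be rerouted inside a face so that it
crosses a given curve at most twice~\cite{Ganian}. Such a rerouting changes the
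vertex order and may violate the edge directions. We instead discard the spine
and remember only the angles in which it leaves each vertex. Two conditions on
each face then guarantee that a spine can be drawn again. One condition is
checked by a three-state automaton, and the other is a linear equation. This
description is essentially a reformulation of the characterization
in~\cite{DFR}, which builds on the angle assignments of Bertolazzi et
al.~\cite{BDLM}. We give a short direct proof.

We check these conditions by dynamic programming over SPQR-trees and sphere-cut
decompositions, a combination also used in~\cite{Binucci,Ganian} and, for upward
planarity, by Chaplick et al.~\cite{Chaplick}. The idea of bounding the numbers
in such a program by the number of sources or by the treedepth comes
from~\cite{Chaplick}. Two further difficulties arise. First, the blocks of a DAG
cannot be treated independently, and arbitrarily many may be nested at one cut
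vertex. We show that, after deleting harmless branches, the nesting at each
vertex forms a tree with at most ten leaves. Second, substituting
$\tw=\bigoh(\sqrt n)$ into Theorem~\ref{thm:tw} only gives
$2^{\bigoh(\sqrt n\log n)}$. We remove the logarithm with separators in which
each face is charged the logarithm of its size, in the spirit of de Berg et
al.~\cite{deBerg}.

\section{Preliminaries}

\subparagraph{Basic Notions.}
We refer to~\cite{Cygan} for treewidth and parameterized complexity.
Connectivity, paths and width parameters of a DAG refer to its underlying
undirected graph. A \emph{block} is a maximal biconnected subgraph or a bridge.
An \emph{embedding} of a connected graph is a crossing-free drawing on the
oriented sphere, specified by the clockwise order of the edges around each
vertex, its \emph{rotation}. No face is distinguished. An \emph{angle} is the
space between two consecutive edges of a rotation. We traverse each face keeping
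it on our left. Thus the walk passes each angle clockwise around its vertex.

\subparagraph{Upward Book Embeddings.}
We call the two pages $L$ and $R$.

\problemdef{\textsc{Two-Page Upward Book Embedding} (\UBE)}
{A DAG $G$ with $n$ vertices.}
{Are there a topological order $\prec$ and an assignment of pages to the edges
such that no two edges $uv$, $wx$ of one page satisfy $u\prec w\prec v\prec x$?}

In the \emph{standard drawing} of a book embedding, the spine is vertical and
oriented upward, and the edges are semicircles to its left ($L$) or right ($R$).
Subgraphs of yes-instances are yes-instances, and connected components can be
treated separately. We therefore assume that $G$ is simple, connected and
planar, and has at least one edge.

\subparagraph{SPQR-Trees.}
The SPQR-tree~\cite{SPQR} of a biconnected planar graph $B$, rooted at an edge
$e_0$, can be computed in polynomial time. Each non-root node $b$ has two
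\emph{poles} and a \emph{pertinent graph} $\pe(b)\subseteq B-e_0$, which meets
the remaining edges of $B$ only at the poles. The pertinent graph of a leaf
(Q-node) is a single edge, and that of the root's only child is $B-e_0$. Every
other non-root node has a \emph{skeleton}, consisting of a \emph{reference edge}
between the poles and one edge for each child. The skeleton is a bundle of
parallel edges (P-node), a cycle (S-node), or a triconnected graph (R-node). In
the last two cases it is a minor of $B$ and has at most two embeddings. The
graph $\pe(b)$ together with the reference edge is biconnected. Its embeddings
are exactly those obtained by choosing an embedding of the skeleton and
substituting, independently for each child, an embedding of the child's
pertinent graph with its reference edge.

\subparagraph{Sphere-Cut Decompositions and Separators.}
We use the following two results.

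\begin{fact}[\cite{RS,ST,Dorn}]\label{fact:sc}
Given an embedded biconnected graph $H$, one can compute in polynomial time a
tree $T$ of maximum degree three whose leaves correspond bijectively to $E(H)$,
with the following property. For each edge $a$ of $T$ there is a simple closed
curve, a \emph{noose}, that meets $H$ only in at most $\tw(H)+1$ vertices,
passes through each face at most once, and separates the edge sets given by the
two components of $T-a$.
\end{fact}

\begin{fact}[\cite{Djidjev}]\label{fact:sep}
Given a planar graph with nonnegative vertex weights and vertex costs $c$, one
can compute in polynomial time a vertex set of cost
$\bigoh\bigl(\sqrt{\sum_v c(v)^2}\bigr)$ whose removal leaves components that
each have at most $2/3$ of the total weight.
\end{fact}

\section{A Local Description of Solutions}

A \emph{marking} of an embedding of $G$ assigns a page to each edge and inserts
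a \emph{top port} and a \emph{bottom port} into the rotation of each vertex. We
require that the edges met clockwise from the top port to the bottom port have
page $R$, and that the other edges have page $L$. Both ports may lie in the same
angle. A standard drawing induces a marking, in which the ports are the two
directions of the spine.

Looking from tail to head, the \emph{inner side} of an edge is its right side if
its page is $L$, and its left side if its page is $R$. In a standard drawing,
this is the side that faces the spine. We call an inner side a \emph{roof} of
the face or region that it borders.

The \emph{word} of a face is the cyclic word obtained by traversing the face and
writing $\lp$ for each port and $\lr$ for each roof. Fix a vertex $s$. Each roof
has \emph{weight} $-2$, the bottom port of $s$ has weight $-3$, and every other
port has weight $1$. A marking is \emph{$s$-valid} if every face satisfies:
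\begin{enumerate}[(V1)]
\item its ports and roofs have total weight $-2$, and
\item no two distinct occurrences of $\lr$ are consecutive in its word.
\end{enumerate}

\begin{lemma}\label{lem:local}
The marking induced by a two-page upward book embedding with first vertex $s$ is
$s$-valid. Conversely, if some embedding of $G$ has an $s$-valid marking, then
$G$ has a two-page upward book embedding with the same page assignment.
\end{lemma}

\begin{proof}
Consider a standard drawing, and close the spine through the point at infinity.
The spine cuts the faces into regions. Each bounded region has exactly one roof,
the edge directly above it in the nesting order, and the two unbounded regions
have none. This gives (V2). A face that contains $k$ pieces of the spine has
$2k$ ports and consists of $k+1$ regions. If it is bounded, it has $k+1$ roofs.
Otherwise it has $k-1$ roofs and contains the bottom port of $s$. In both cases
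its weight is $-2$.

For the converse, let $f_0$ be the face containing the bottom port of $s$. By
(V1), each face $f$ has an even number $2k$ of ports. It has $k+1$ roofs if
$f\ne f_0$, and $k-1$ roofs if $f=f_0$. If $k\ge1$, the ports cut the boundary
of $f$ into $2k$ segments, each with at most one roof by (V2). The page does not
change along a segment, so top and bottom ports alternate around $f$.

We join the ports of $f$ in pairs. If $k\ge2$, the number of roofs is between
$1$ and $2k-1$. Hence some segment with a roof is adjacent to a segment without
one. Join the two ends of the former by a curve inside $f$. This cuts off a
region with exactly one roof. In the remainder of $f$, the curve and the two
neighboring segments form one segment with at most one roof. Both $k$ and the
number of roofs have dropped by one, and we repeat. When $k=1$, join the last
two ports. Let $c_0$ be the last curve drawn in $f_0$. In the resulting drawing,
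the two regions next to $c_0$ have no roof, and every other region has exactly
one.

Orient each new curve from its top port to its bottom port. The curves combine
into disjoint oriented simple closed curves that cover $V(G)$. Edges of page $L$
attach to them from the left, and edges of page $R$ from the right. Suppose that
there are at least two closed curves. Then one that does not contain $c_0$
bounds a disk whose interior meets no closed curve. If this disk contains $j$
edges of $G$, they cut it into $j+1$ regions, each with a roof. But $j$ edges
have only $j$ inner sides, a contradiction.

So there is a single closed curve. Cutting it at $c_0$ gives a spine along which
both pages are crossing-free. It remains to show that each edge $e$ points
upward, which we do by induction on the nesting order. Consider the bounded
region directly below $e$. All other edges on its boundary are nested in $e$.
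They point upward by induction, so they are not roofs of this region. Thus $e$
is its roof. The inner side of $e$ therefore faces the spine, which means that
$e$ points upward.
\end{proof}

\section{Setting Up the Framework}

In this section we express validity through labels, and use them to reduce
\UBE\ to a problem on blocks.

\subsection{Labels and Plugs}

Consider the automaton with states $0,1,2$ and transitions
\[
0\xrightarrow{\lp}0,\qquad 1\xrightarrow{\lp}0,\qquad
0\xrightarrow{\lr}1,\qquad 2\xrightarrow{\lr}2 .
\]
A face satisfying (V1) satisfies (V2) if and only if its word can be read along
a closed walk of the automaton. This is clear if the word contains $\lp$.
Otherwise the word is $\lr$, which is read by the loop at state $2$.

A \emph{label} is a pair consisting of a page and a state. A \emph{plug} is a
triple $\pi=(\alpha,\beta,z)$ of two labels and an integer \emph{weight} $z$.
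Plugs stand for ports and for subgraphs that have been cut off. A \emph{layout}
of a connected DAG $H$ consists of an embedding, a page for each edge, some
plugs inserted into the rotations, and a label for each \emph{gap} between two
consecutive items (edge ends or plugs) of a rotation. We require:
\begin{enumerate}[(L1)]
\item The gaps before and after a plug $(\alpha,\beta,z)$, in clockwise order,
have labels $\alpha$ and $\beta$.
\item The gaps next to the ends of an edge have the page of that edge. When a
face walk traverses the edge, the state follows an $\lr$-transition on the inner
side and stays unchanged on the other side.
\item The plugs and roofs of each face have total weight $-2$.
\end{enumerate}
Each edge has one inner side. Summing (L3) over all faces and using Euler's
formula, we find that in every layout
\begin{equation}\label{eq:euler}
\text{the plugs have total weight } 2|V(H)|-4 .
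\end{equation}

We represent a top port by a plug $((L,a),(R,0),1)$ and a bottom port by a plug
$((R,a),(L,0),1)$, where $a\in\{0,1\}$. For the bottom port of $s$, the weight
is $-3$ instead. A vertex is \emph{complete} if it carries exactly two plugs,
one for each of its ports. The definitions give:

\begin{observation}\label{obs:layout}
The $s$-valid marked embeddings of $G$ are exactly those that can be labeled to
form a layout in which every vertex is complete.
\end{observation}

\subparagraph{Gluing and Cutting.}
For $\pi=(\alpha,\beta,z)$, let $\bar\pi=(\beta,\alpha,-2-z)$. Let $H_1$ and
$H_2$ be connected graphs, each with an edge, that share only a vertex $v$.
Suppose that they have layouts with plugs $\pi$ and $\bar\pi$ at $v$,
respectively. We \emph{glue} them by replacing $\pi$ with the items of $H_2$ at
$v$, read clockwise from just after $\bar\pi$ to just before it. The labels
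agree, and the two faces that merge form a face of weight $(-2-z)+z=-2$. So we
obtain a layout of $H_1\cup H_2$.

Conversely, consider a layout of $H_1\cup H_2$ and an interval $I$ of the
rotation at $v$ that contains all edge ends of $H_2$ and none of $H_1$. The face
walk that starts in the gap before $I$ runs around $H_2$ and reaches the gap
after $I$. Let $\alpha,\beta$ be the labels of these gaps, let $z$ be the weight
of this walk, and put $\pi=(\alpha,\beta,z)$. We \emph{cut} at $I$ by replacing
$I$ with $\pi$ in $H_1$, and its complement with $\bar\pi$ in $H_2$. This gives
two layouts. If all vertices of $H_2-v$ are complete and different from $s$,
then~\eqref{eq:euler} applied to $H_2$ shows that
\begin{equation}\label{eq:cut}
z\text{ is the total weight of the plugs in } I .
\end{equation}

\subsection{Reducing to the Biconnected Case}\label{sec:blocks}

A \emph{profile} is a multiset of at most $11$ plugs with weights in $[-4,2]$.
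There are only constantly many profiles. We write $z(\Pi)$ for the total weight
of a profile $\Pi$, and $+$ for the union of multisets.

\problemdef{\BL}
{A block $B$, a root $\rho\in V(B)$, and a family $\F_v$ of profiles for each
$v\in V(B)$, such that $z(\Pi)=2$ whenever $\Pi\in\F_v$ and $v\ne\rho$.}
{Does $B$ have a layout in which the plugs at each vertex $v$ form a member of
$\F_v$?}

\begin{lemma}\label{lem:reduction}
\UBE\ can be solved in polynomial time with an oracle for \BL\ on the blocks
of~$G$.
\end{lemma}

We run the following procedure for each $s\in V(G)$ and accept if some run
accepts. Fix a block $B_0$ containing $s$, and root the tree of blocks at $B_0$.
For each block $B$, let $\rho(B)$ be its vertex closest to $s$. The \emph{home
block} of $s$ is $B_0$. The home block of $v\ne s$ is the unique block $B\ni v$
with $\rho(B)\ne v$. For $B\ne B_0$, the union of $B$ and all blocks below it is
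a \emph{branch at} $\rho(B)$, with \emph{top block} $B$. We process the vertices
$v$ from the bottom up, in three steps.

\begin{enumerate}[1.]
\item For each branch $C$ at $v$ with top block $B$, compute the set $\Sc(C)$ of
profiles $\Pi$ for which the following instance of \BL\ is positive: the block
is $B$, the root $v$ has the family $\{\Pi\}$, and every other vertex $u$ has
its previously computed family $\F_u$.

\item Call $C$ \emph{free} if $\{(\alpha,\alpha,-2)\}\in\Sc(C)$ for some label
$\alpha$. Delete $C-v$ for each free branch $C$.

\item The \emph{objects} at $v$ are the remaining branches at $v$ and the two
ports of $v$. For a port $Y$, let $\Sc(Y)$ consist of the profiles
$\{\bar\pi\}$ such that $\pi$ represents $Y$. An \emph{assembly} is a tree whose
nodes are these objects and one additional root. Each tree edge carries a plug
$\pi$, and gives $\pi$ to its parent end and $\bar\pi$ to its child end. Each
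object $Y$ must receive a member of $\Sc(Y)$. The root must receive a profile,
which is the \emph{result}. Let $\F_v$ be the set of all results, restricted to
those of weight $2$ if $v\ne s$.
\end{enumerate}
The run accepts if $B_0$, with root $s$ and the computed families, is a positive
instance of \BL. We denote by $G'$ the graph that remains after all deletions.

Step~3 takes polynomial time. Group the objects into constantly many classes
according to $\Sc(\cdot)$. For a vector $\mathbf c$ specifying how many objects
of each class to use, let $A(\mathbf c)$ be the set of results of assemblies on
these objects. There are polynomially many vectors, and
$A(\mathbf 0)=\{\emptyset\}$. For $\mathbf c\ne\mathbf 0$, consider one child
$Y$ of the root, and let $\mathbf e_Y$ be the unit vector of its class. We see
that $A(\mathbf c)$ consists of the profiles $\Pi+\{\pi\}$ such that
\[
\Pi\in A(\mathbf c_1),\qquad \Pi'\in A(\mathbf c_2),\qquad
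\Pi'+\{\bar\pi\}\in\Sc(Y),\qquad \mathbf c_1+\mathbf c_2+\mathbf e_Y=\mathbf c
\]
for some $Y,\Pi',\mathbf c_1,\mathbf c_2$. The next two lemmas complete the
proof of Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:sound}
If a run accepts, then $G$ is a yes-instance.
\end{lemma}

\begin{proof}
Let $C$ be a branch at $v$, taken after the deletions inside it, and let
$\Pi\in\Sc(C)$. Then $C$ has a layout in which the plugs at $v$ form $\Pi$ and
all other vertices are complete. This follows by induction: take the layout of
the top block and, at each of its other vertices, glue on the branches as
prescribed by an assembly. In the same way, acceptance gives a layout of $G'$ in
which every vertex is complete. So $G'$ has an $s$-valid marking.

We restore the free branches in the reverse order of their deletion. Let $C$ be
a free branch at $v$, and take a layout of $C$ whose only plug at $v$ is
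$(\alpha,\alpha,-2)$, where $\alpha=(P,a)$. All edges of $C$ at $v$ have page
$P$, and all faces not containing this plug satisfy (V1) and (V2). Let $w$ be
the word read along the remaining face, from just after the plug to just before
it. It has weight $0$ and leads from state $a$ to state $a$. If $a=2$, then $w$
contains no $\lp$ and is therefore empty. Otherwise $w$ has no factor $\lr\lr$.
If it is nonempty, it ends with $\lp$ when $a=0$, and begins with $\lp$ when
$a=1$.

In the current marking, the part of the rotation at $v$ that belongs to page $P$
starts at one port and ends at the other. If $a\ne1$, insert $C$ directly after
the first of these ports. If $a=1$, insert it directly before the second. In one
face word, a letter $\lp$ is replaced by $\lp w$ or $w\lp$, respectively. The
replacement has the same weight, begins and ends with $\lp$, and has no factor
$\lr\lr$. Hence the marking remains $s$-valid. Once all branches are restored,
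Lemma~\ref{lem:local} applies.
\end{proof}

\begin{lemma}\label{lem:complete}
If $G$ has a two-page upward book embedding with first vertex $s$, then the run
for $s$ accepts.
\end{lemma}

\begin{proof}
Restrict the book embedding to $G'$. By Lemma~\ref{lem:local} and
Observation~\ref{obs:layout}, its standard drawing gives a layout in which every
vertex is complete.

For each vertex $v$, read the rotation starting from an edge of the home block.
Each object at $v$ spans an interval, from its first item to its last. By
planarity, the edges of two different blocks do not interleave around $v$. Hence
these intervals are pairwise nested or disjoint. Each contains only items of its
own object and of objects nested in it. Let $T_v$ be the tree given by this
nesting, with an additional root for the home block.

Cut at the intervals of all branches, processing the vertices from the top down
and, at each vertex, outer intervals first. This gives a layout of each block of
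$G'$, and a plug for each edge of each $T_v$. By~\eqref{eq:cut}, the weight of
such a plug $\pi$ is the total weight of the ports in its interval. So both
$\pi$ and $\bar\pi$ have weight in $[-4,2]$, and for $v\ne s$ the root of $T_v$
receives total weight $2$.

We prove from the bottom up that $T_v$ is an assembly. This implies that the
plugs at $v$ in its home block form a member of $\F_v$, and hence that the run
accepts. Let $C$ be a branch at $v$. By induction, the layout of its top block
shows that the multiset received by $C$ belongs to $\Sc(C)$, provided that it
has at most $11$ elements. It therefore suffices to show that $T_v$ has at most
ten non-root leaves. Then every node has at most ten children.

The edges at $v$ form four consecutive, possibly empty \emph{quadrants},
according to their page and their direction. Suppose that a branch $C$ is a leaf
of $T_v$ and contains neither the first nor the last edge of any quadrant. Its
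interval contains no port, so its plug is $(\alpha,\beta,0)$. The two gaps
bounding the interval lie between edges of one quadrant, and therefore have the
same page.

We claim that they also have the same state. They lie in the same face, so
either both have state $2$ or neither has. Assume the latter. The semicircles of
a quadrant are ordered by length, and each gap between two of them touches the
inner side of the longer one. If the longer edges come first clockwise, both
gaps are reached by an $\lr$-transition and have state $1$. Otherwise both are
left by an $\lr$-transition and have state $0$.

Thus $\alpha=\beta$, and $C$ receives $\{(\alpha,\alpha,-2)\}$. This profile
belongs to $\Sc(C)$, so $C$ is free and would have been deleted. We conclude
that every leaf is one of the two ports or contains one of the at most eight
first and last edges of the quadrants.
\end{proof}

\section{An Algorithm for \BL}

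This section proves the following lemma and derives Theorems~\ref{thm:subexp}
and~\ref{thm:tw}. The parameters $n$, $\lambda$ and $\tw$ are those of $G$.

\begin{lemma}\label{lem:block}
On a block of $G$, \BL\ can be solved in time $2^{\bigoh(\sqrt n)}$, and in time
$\lambda^{\bigoh(\tw)}\cdot n^{\bigoh(1)}$.
\end{lemma}

If $B$ is a single edge, we try all of its constantly many candidate layouts.
Otherwise we root the SPQR-tree of $B$ at an edge $e_0$ incident to $\rho$. Then
$\rho$ can occur in a pertinent graph only as a pole.

\subsection{Defining the Types}

We assign each plug to the closest edge end that precedes it clockwise. Let $b$
be a non-root node with poles $u,v$. A \emph{partial layout} of $b$ is an
embedding of $\pe(b)$ with the reference edge, together with pages for the edges
of $\pe(b)$, plugs assigned to their ends, and labels for all gaps. We require
(L1), (L2) for the edges of $\pe(b)$, and (L3) for the faces not incident to the
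reference edge. The plugs at each non-pole vertex $w$ must form a member of
$\F_w$, and those at each pole must form a profile.

The \emph{type} of a partial layout is the tuple
\[
(\alpha_u,\beta_u,\alpha_v,\beta_v,\Pi_u,\Pi_v,x,y).
\]
For $w\in\{u,v\}$, the labels $\alpha_w$ and $\beta_w$ are those of the first
and last gap at $w$, clockwise from the reference edge, and $\Pi_w$ is the
multiset of plugs at $w$. The number $x$ is the weight of the face walk from the
first gap at $u$ to the last gap at $v$. The number $y$ is the weight of the
face walk from the first gap at $v$ to the last gap at $u$. Let $\Rc(b)$ be the
set of types of partial layouts of $b$.

Suppose that $\pe(b)$ has $m_b$ edges and $n_b$ non-pole vertices. Then
$m_b-n_b-1$ faces are not incident to the reference edge. Adding up all weights
gives
\[
2n_b+z(\Pi_u)+z(\Pi_v)-2m_b=x+y-2(m_b-n_b-1),
\]
that is,
\begin{equation}\label{eq:xy}
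x+y=z(\Pi_u)+z(\Pi_v)-2 .
\end{equation}
The two walks follow simple paths, and each edge with its plugs contributes
$\bigoh(1)$ to their weight. So $|x|$, $|y|$ and $|\Rc(b)|$ are all
$\bigoh(\min\{m_b,\lambda\})$.

Given an embedding of the skeleton of $b$, partial layouts of the children
combine into a partial layout of $b$ if and only if their types satisfy the
following conditions.
\begin{enumerate}[(C1)]
\item At each angle between two non-reference edges, the last label of the
preceding child equals the first label of the following child.
\item In each face not incident to the reference edge, the weights of the
children's walks add up to $-2$.
\item At each vertex $w$, the children's profiles add up to a member of $\F_w$
if $w$ is not a pole, and to a profile if it is.
\end{enumerate}
The resulting type is determined by the children's types. Every partial layout
of $b$ arises in this way.

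\subsection{Handling P-nodes}

\begin{lemma}\label{lem:P}
For a P-node $b$, the set $\Rc(b)$ can be computed in polynomial time from the
sets of its children.
\end{lemma}

\begin{proof}
Fix the value $x$ of the desired type; there are $\bigoh(n)$ choices. We add the
children one at a time, in clockwise order around $u$. The children added so far
have a combined type whose first walk has weight $x$. Equation~\eqref{eq:xy}
holds for this type by the same count, so there are only constantly many
possibilities for it. If it has profiles $\Pi_u,\Pi_v$ and second weight $y$,
then (C2) forces the first walk of the next child to have weight
\[
-2-y=x-z(\Pi_u)-z(\Pi_v).
\]
Hence only a constant number of types, those whose first weight is within a
fixed distance of $x$, are relevant for any child.

Group the children according to their sets of relevant types. There are
constantly many classes, and children of one class are interchangeable. For each
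vector specifying a number of children from each class, compute the combined
types that these children can produce in some order. To do so, try each class
and each relevant type for the last child, and check (C1)--(C3) against the
entry for the remaining vector. There are polynomially many vectors, and the one
that counts all children gives the answer.
\end{proof}

\subsection{Handling R-nodes and S-nodes}

\begin{lemma}\label{lem:R}
For an R-node or S-node $b$, the set $\Rc(b)$ can be computed from the sets of
its children in time $2^{\bigoh(\sqrt n)}$, and in time
$\lambda^{\bigoh(\tw)}\cdot n^{\bigoh(1)}$.
\end{lemma}

\begin{proof}
Fix one of the at most two embeddings $H$ of the skeleton and one of the
$\bigoh(n)$ candidate types $X$. We test whether $X$ can be obtained from $H$.

\emph{A constraint system.}
Introduce a variable for each edge $e$ of $H$. If $e$ represents a child $c$,
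the domain is $\Rc(c)$, and we put $m_e=m_c$. The reference edge has a single
dummy value and $m_e=1$. Introduce a constraint for each angle, face and vertex
of $H$, expressing (C1), (C2) and (C3). At the poles, and at the angles and
faces next to the reference edge, the constraints instead require the values
prescribed by $X$.

All constraints have the same form. Each incident edge contributes an integer
vector determined by its value, and the sum must lie in a given set. For an
angle, we encode labels as integers and take their difference. For a vertex, we
add the multiplicities of the plugs.

Let $J$ be the incidence graph of variables and constraints. It is planar: it
arises from the medial graph of $H$ by subdividing every edge and placing in
every face a new vertex adjacent to the medial vertices of that face.

For each node $q$ of $J$, let $D(q)\ge2$ bound the number of its values, if it
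is a variable, or the number of relevant partial sums, if it is a constraint.
For angles and vertices we can take $D(q)=\bigoh(1)$, since sums at a vertex
that are not profiles can be discarded. For a variable, we have
$D(e)=\bigoh(\min\{m_e,\lambda\})$. For a face $f$, put $N_f=\sum_{e\in f}m_e$.
The walks of the children along $f$ together form a simple path or cycle of $B$.
Thus $D(f)=\bigoh(\min\{N_f,\lambda\})$. Define the \emph{cost} of $q$ as
$c(q)=\lceil\log_2D(q)\rceil$.

\emph{Dynamic programming.}
Given a tree decomposition of $J$ whose bags have cost at most $k$, we solve the
system in time $2^{\bigoh(k)}\cdot n^{\bigoh(1)}$ as follows. Make the
decomposition nice, with an empty root bag. A record stores a value for each
variable in the bag and a partial sum for each constraint in the bag. A newly
introduced constraint has sum zero. The contribution of a variable to a
constraint is added when the first of the two is forgotten; the other is then
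still in the bag. When a constraint is forgotten, its sum is complete and is
checked. At a join node, the values must agree and the sums are added. Each bag
has at most $2^k$ records. It remains to construct two decompositions.

\emph{Bags of cost $\bigoh(\tw\log\lambda)$.}
Take the tree $T$ from Fact~\ref{fact:sc} for $H$, and put $\omega=\tw+1$. An
edge of $T$ \emph{splits} a constraint if the constraint involves edges of $H$
on both sides of it. The corresponding noose passes through every split vertex,
face and angle. So it splits at most $\omega$ vertices, $\omega$ faces and
$2\omega$ angles. Let the bag of a node of $T$ consist of the constraints split
by its incident edges, together with the corresponding variable if the node is a
leaf. Each constraint involves at least two edges of $H$, so it occurs exactly
on the subtree spanned by their leaves. We obtain a tree decomposition of $J$
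with bags of size $\bigoh(\tw)$. Every node of $J$ has cost
$\bigoh(\log\lambda)$.

\emph{Bags of cost $\bigoh(\sqrt n)$.}
We have $\sum_e m_e=\bigoh(n)$ and $\sum_fN_f=2\sum_em_e$. Since
$\log^2t=\bigoh(t)$ for $t\ge1$, it follows that
\[
W:=\sum_{q\in V(J)}c(q)^2=\bigoh(n).
\]
Apply Fact~\ref{fact:sep} to $J$ with costs $c(q)$ and weights $c(q)^2$, and
recurse on the components. A separator at depth $i$ has cost
$\bigoh\bigl(\sqrt{(2/3)^iW}\bigr)$. Let the bag of a node of the recursion tree
be the union of its own separator and those of its ancestors. This is a tree
decomposition of $J$. By summing the geometric series, each bag has cost
$\bigoh(\sqrt W)=\bigoh(\sqrt n)$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
The types of a single edge can be enumerated in constant time. Starting from
these, Lemmas~\ref{lem:P} and~\ref{lem:R} compute $\Rc(b)$ for all non-root
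nodes. Finally, we try every pair consisting of a type of $e_0$ and a type of
the root's child, placed as two parallel edges. We check (C1) at all four angles
and (C2) in both faces, and check that the profiles at each endpoint $w$ of
$e_0$ add up to a member of $\F_w$. Some pair passes if and only if the required
layout of $B$ exists.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:block} prove Theorem~\ref{thm:subexp}
and the bound $\lambda^{\bigoh(\tw)}\cdot n^{\bigoh(1)}$. Since $\lambda\le n$,
this includes the bound $n^{\bigoh(\tw)}$. For the remaining part of
Theorem~\ref{thm:tw} we need one more estimate.

\begin{lemma}\label{lem:sources}
In the marking induced by a standard drawing of a connected DAG with at most
$\sigma$ sources, where $s$ is the first vertex, every subwalk of a face
boundary has weight at most $2\sigma+\bigoh(1)$ in absolute value.
\end{lemma}

\begin{proof}
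Let the \emph{charge} of an angle be its number of ports minus the number of
inner sides among the two sides that bound it. Up to an additive constant, the
weight of a walk is the sum of the charges of its angles. Inspecting the four
quadrants gives the following values. An angle between an incoming and an
outgoing edge has charge $0$. An angle between two incoming edges has charge at
most $1$. An angle between two outgoing edges has charge $-1$, unless it
contains the bottom port. In that case it has charge $1$ and its vertex is a
source.

Angles of the last two kinds alternate along a walk. So the charges add up to at
most $2\sigma+1$. The lower bound follows by applying this to the rest of the
face and using (V1).
\end{proof}

\begin{proof}[Proof of the bound in terms of $\sigma$ in Theorem~\ref{thm:tw}]
In Lemma~\ref{lem:R}, use the first decomposition, rooted at the leaf of the
reference edge. Discard all types with a walk weight outside the range of
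Lemma~\ref{lem:sources}, and all records with a face sum outside that range. Now
$D(q)=\bigoh(\sigma)$ for every $q$, which gives the claimed running time. Every
positive answer is still witnessed by a layout, so Lemma~\ref{lem:sound} remains
valid.

The proof of Lemma~\ref{lem:complete} uses only layouts cut from a standard
drawing of $G'$, so it suffices to show that these survive. The graph $G'$ has
at most $\sigma$ sources. Indeed, if deleting a branch at $v$ turns $v$ into a
source, then the branch contained an edge into $v$, and hence a source. Cutting
replaces subwalks of faces by plugs of the same weight. Moreover, the edges of a
face that lie on one side of a noose are consecutive along that face. Thus every
walk weight and every partial face sum needed for these layouts is the weight of
a subwalk of a face of $G'$. By Lemma~\ref{lem:sources}, none is discarded.
\end{proof}

\section{Lower Bounds}

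A DAG is \emph{upward planar} if it has a planar drawing in which all edges are
increasing in the vertical direction. The following lemma is a variant of the
result of Giordano et al.~\cite{Giordano} that such DAGs have upward two-page
drawings in which each edge crosses the spine at most once.

\begin{lemma}\label{lem:subdiv}
Let $G^\circ$ arise from a DAG $G$ by subdividing every edge once. Then $G$ is
upward planar if and only if $G^\circ$ has a two-page upward book embedding.
\end{lemma}

\begin{proof}
A standard drawing of $G^\circ$ is an upward planar drawing of $G$. Conversely,
every upward planar DAG is a subgraph of a plane $st$-graph with its source $s$
and sink $t$ on the outer face~\cite{DT}. We may therefore assume that $G$ is
such a graph. Then each face is bounded by two directed paths with common ends,
and the incoming edges are consecutive at each vertex~\cite{DT}.

Put the lower half of each edge on page $L$ and the upper half on page $R$. At
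every vertex of $G^\circ$ other than $s$ and $t$, the incoming edges lie on one
page and the outgoing edges on the other. This determines a marking with one
port in each of the two angles between them. Put both ports of $s$ and both
ports of $t$ into the outer face.

On either side, a directed path of $a$ original edges has $a$ roofs and $2a-1$
ports at its internal vertices, of total weight $-1$. The four ports of $s$ and
$t$ have total weight $0$. So every face has weight $-2$. Between two
consecutive ports there is at most one edge, except at the source and the sink
of an inner face. There we find two edges of the same page, one seen from its
left and one from its right, so only one is a roof. The marking is $s$-valid,
and Lemma~\ref{lem:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Jansen et al.~\cite{Jansen} proved that upward planarity is W[1]-hard
parameterized by treewidth and has no $n^{o(\tw)}$ algorithm under ETH. The
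graph $G^\circ$ has polynomial size and treewidth at most $\max\{2,\tw(G)\}$, so
Lemma~\ref{lem:subdiv} transfers both statements to \UBE.

The last bound follows from known reductions. Those of
Lichtenstein~\cite{Lichtenstein} and of de Berg and Khosravi~\cite{BK} turn a
3-SAT formula of size $N$ into an equivalent instance of \textsc{Planar Monotone
3-SAT} of size $\bigoh(N^2)$. The reduction from that problem to \UBE\
in~\cite{Bekos} uses a constant number of vertices per variable, clause and
occurrence. A $2^{o(\sqrt n)}$ algorithm would therefore solve 3-SAT in time
$2^{o(N)}$, which contradicts ETH~\cite{IPZ}.
\end{proof}

\section{Concluding Remarks}

Under ETH, the two-page problem has the same worst-case complexity for DAGs as
for undirected graphs, up to the constant in the exponent. With respect to
treewidth the two differ: the undirected problem is fixed-parameter tractable,
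while the directed one is in XP and W[1]-hard. Our algorithms return a book
embedding by tracing back through the tables and following the proofs of
Lemmas~\ref{lem:sound} and~\ref{lem:local}. They also apply when the pages of
some edges are prescribed, since this only restricts the types of single edges.

We have not optimized the polynomial factors. The enumeration of vectors at cut
vertices and P-nodes makes their degree a large constant. It would be
interesting to find a near-linear algorithm for outerplanar DAGs, and to
determine whether three-page upward book embeddings of outerplanar DAGs can be
recognized in polynomial time.

\end{document}
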